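# Diameter on H-free graphs: a complete classification

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the exponent of Diameter on $H$-free graphs for every graph $H$. In terms of the number $m$ of edges, it is $1$, $\omega/2$ or $2$. The algorithms are unconditional, and the matching lower bounds are reductions from Orthogonal Vectors. We also determine for which linear forests $H$ one can decide in subquadratic time whether an $H$-free graph has the largest possible diameter. These results settle the three conjectures and two open questions of Oostveen, Paulusma and van Leeuwen. Finally, we prove a subquadratic/quadratic dichotomy for all classes of bounded clique number defined by finitely many forbidden induced subgraphs.

## 1. Introduction

Diameter asks for the largest distance in a connected unweighted graph with $n$ vertices and $m$ edges. It can be solved in time $O(mn)$ by breadth-first search (BFS), or in time $O(n^{\omega+\varepsilon})$ [18], where $\omega$ is the matrix multiplication exponent. Both bounds are at least quadratic on sparse graphs.

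Write $H\subseteq_i G$ if $H$ is an induced subgraph of $G$; otherwise $G$ is *$H$-free*. The path on $t$ vertices is $P_t$, and $+$ denotes disjoint union. A *linear forest* is a disjoint union of paths.

### Previous results

Oostveen, Paulusma and van Leeuwen [14] asked for which $H$ the diameter of $H$-free graphs can be computed in subquadratic time. To our knowledge, the best previous results are the following.

* Linear time suffices if $H$ is an induced subgraph of $P_4$, $P_3+P_1$ or $P_2+2P_1$ [14].
* There is a conditional quadratic lower bound unless $H\subseteq_i P_4+sP_1$ for some $s$ ([14], building on [1, 9, 17]).
* For $5P_1$-free graphs there is a conditional lower bound of $m^{3/2-o(1)}$ for combinatorial algorithms [8, 14].

For edgeless $H$, Turán's theorem gives $n=O(\sqrt m)$, so the general algorithms are subquadratic in $m$. For $(P_4+sP_1)$-free graphs no subquadratic algorithm was known, even for $s=1$.

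If $H$ is a linear forest with $c$ components, the largest diameter of a connected $H$-free graph is $d_{\max}=|V(H)|+c-3$. The second problem of [14], *$d_{\max}$-Diameter*, asks whether this value is attained. They solve it in linear time for $H=2P_2+P_1$ and for the induced subgraphs of $P_2+3P_1$, $P_3+2P_1$ and $P_4+P_1$. They prove it hard for $2P_2$ and for $P_t$ with $t\ge5$ odd. They conjecture that it is

1. hard for every $P_t$ with $t\ge5$;
2. linear for every disconnected linear forest other than $2P_2$;
3. linear for every $rP_t+sP_1$ with $r,s,t\ge1$.

Their lower bounds are written in terms of $n$ and proved on sparse graphs. We read "hard" as "quadratic in $m$", since a dense input cannot even be read in time $n^{2-\varepsilon}$.

### Hypotheses

The lower bounds in [14] assume the Strong Exponential Time Hypothesis. A refutation of it has recently been announced [15], and we do not use it.

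In *Orthogonal Vectors* (OV), we are given two sets of $N$ vectors in $\{0,1\}^d$ and ask for an orthogonal pair, one from each set. We call a problem *OV-hard* if an $O(m^{2-\varepsilon})$ algorithm for it would solve OV in time $N^{2-\varepsilon'}\mathrm{poly}(d)$ for some $\varepsilon'>0$. The *high-dimensional OV hypothesis* says that OV with $d=N$ needs time $N^{\omega-o(1)}$ (see [13]).

### New results

**Theorem 1.** Let $H$ be a fixed graph.

1. If $H\subseteq_i P_4+P_1$, then Diameter on $H$-free graphs can be solved in time $O(m)$.
2. Otherwise, if $H\subseteq_i P_4+sP_1$ for some $s$, then for every $\varepsilon>0$ it can be solved in time
$$O\big(m\,(m/n)^{\omega-2+\varepsilon}\big)\subseteq O(m^{\omega/2+\varepsilon}).$$
Under the high-dimensional OV hypothesis it needs time $m^{\omega/2-o(1)}$.
3. In all other cases it is OV-hard.

The two algorithms are new, and they show that the known reductions are tight. The announced bound $\omega\le9/4$ [16] makes the exponent in part 2 at most $9/8$. With schoolbook multiplication the same algorithm takes time $O(m^2/n)\subseteq O(m^{3/2})$, matching the bound of [8]. It is linear when $m=O(n)$.

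**Theorem 2.** Let $H$ be a fixed linear forest. On $H$-free graphs, $d_{\max}$-Diameter is

1. OV-hard if $H=2P_k$ or $H=P_{2k+1}$ with $k\ge2$;
2. solvable in time $O(m^{3/2}\log n)$ if $H=P_{2k}$ with $k\ge 3$;
3. solvable in time $O(m)$ in all other cases.

Thus Conjecture 1 fails for every even $t$. Conjecture 2 holds except for the graphs $2P_k$, which are OV-hard, and Conjecture 3 is true. All algorithms in Theorems 1 and 2 are deterministic.

A *tripod* is a forest in which every component has at most three leaves.

**Theorem 3.** Let $\mathcal F$ be a finite set of graphs that includes a complete graph. If $\mathcal F$ includes a tripod and the line graph of a tripod, then $\mathcal F$-free graphs have bounded distance VC-dimension, and their diameter can be computed in Las Vegas time $O(mn^{1-\varepsilon})$ for some $\varepsilon=\varepsilon(\mathcal F)>0$. Otherwise Diameter on $\mathcal F$-free graphs is OV-hard.

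A dichotomy was known for the narrower family of classes defined by finitely many forbidden *subgraphs*, with almost linear time on the easy side [10]. Bounded distance VC-dimension was known for graphs that exclude a minor or have bounded rank-width [3, 6].

## 2. Preliminaries and reductions

We use a word RAM with $\Theta(\log n)$-bit words. Constants may depend on the forbidden graphs.

A *geodesic* is a shortest path. We write $B_j(z)$ and $L_j(z)$ for the sets of vertices at distance at most $j$ and exactly $j$ from $z$. Two sets are *anticomplete* if they are disjoint and no edge joins them; otherwise they *touch*. The independence number is $\alpha$.

A *cograph* is a $P_4$-free graph. In linear time one can find either an induced $P_4$ or a binary cotree [4, 7]. The leaves of the cotree are the vertices, and its inner nodes are labelled "join" or "union". Two vertices are adjacent exactly when their lowest common ancestor is a join. We use three consequences.

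* **(C1)** A connected cograph on $t\ge2$ vertices has diameter at most 2 and a vertex of degree at least $t/2$. This holds because the root is a join.
* **(C2)** In a cograph on $t$ vertices, the map $Z\mapsto N[Z]$ is computed by a circuit of $O(t)$ OR gates, using one upward and one downward pass through the cotree.
* **(C3)** For a nonempty set $Z$ in a cograph, the sets $N[y]\cap Z$ take at most $5|Z|$ values. Indeed, a leaf $y\notin Z$ attaches above one of the $2|Z|-1$ nodes of the cotree restricted to $Z$, with one of two labels.

The following reductions are known, or are small variations of known ones [9, 14, 17].

Given an OV instance $(A,B)$, add one coordinate that is 1 exactly on $A$ and one that is 1 exactly on $B$. Let $\Sigma$ be the graph with a clique on the coordinates and an independent set $A\cup B$, where each vector is adjacent to its 1-coordinates. It has $O(Nd+d^2)$ edges. Its diameter is 3 if there is an orthogonal pair, and 2 otherwise.

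**(a) Split graphs.** $\Sigma$ is $2P_2$-free, so Diameter is OV-hard whenever $2P_2\subseteq_i H$.

**(b) Three cliques.** Making $A$ and $B$ cliques preserves the diameter and gives a $4P_1$-free graph. For $d=N$ it has $O(N^2)$ edges. This gives the lower bound $m^{\omega/2-o(1)}$ whenever $4P_1\subseteq_i H$.

**(c) Pendant paths.** Attach to each vector of $\Sigma$ a path with $k-2$ edges. The diameter becomes $2k-1$ if there is an orthogonal pair, and $2k-2$ otherwise. Every $P_k$ meets the clique, so the graph is $2P_k$-free and hence $P_{2k+1}$-free. Both classes have $d_{\max}=2k-1$. This proves Theorem 2(1).

**(d) Subdivisions.** Put $\ell=\lceil\log_2|V(\Sigma)|\rceil$ and $L=6\ell+3$. Replace each vertex $x$ of $\Sigma$ by a binary tree of depth at most $\ell$ with $\deg(x)+1$ leaves. Replace each edge by a path of length $L$ between private leaves of the two trees. Attach a pendant path of length $L$ to the remaining leaf of each tree. Finally, replace every edge by a path of length $t$.

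The diameter is at least $5Lt$ if $\Sigma$ has diameter 3, and at most $(4L+6\ell)t=(5L-3)t$ otherwise. Passing to the line graph changes the diameter by at most 1, so the two cases remain distinguishable.

Every subgraph with fewer than $t$ edges is a tripod. Taking $t$ to be a large constant, Diameter is therefore OV-hard on $\mathcal F$-free graphs whenever the finite set $\mathcal F$ has no tripod, or has no line graph of a tripod. This is the hardness part of Theorem 3.

A graph that is both a tripod and a line graph is a linear forest. A $2P_2$-free linear forest is an induced subgraph of some $P_4+sP_1$. If it is also $4P_1$-free, it is an induced subgraph of $P_4+P_1$. So (a), (b) and (d) give all the lower bounds of Theorem 1.

## 3. Linear time for $(P_4+P_1)$-free graphs

Let $G=(V,E)$ be $(P_4+P_1)$-free. Its diameter is at most 4, and diameter 4 can be recognized in linear time ([14], or Section 5). It remains to decide whether there is a *far pair*, meaning $x,y$ with $N[x]\cap N[y]=\emptyset$.

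For every vertex $u$, the set $M(u)=V\setminus N[u]$ induces a cograph. Let $u_0$ have minimum degree, and put $X=N[u_0]$ and $k=|X|$. Then $nk=O(m)$, so we can store the adjacency table of $X\times V$.

### Far pairs that meet $X$

Put $Z_0=M(u_0)$ and $W_1=X$. While $W_i\neq\emptyset$, choose $u_i\in V$ minimizing $|N[u_i]\cap W_i|$, and put
$$W_{i+1}=W_i\cap N[u_i],\qquad Z_i=W_i\setminus N[u_i].$$
This step takes time $O(n|W_i|)$.

If a far pair exists, one of its two closed neighbourhoods contains at most half of $W_i$. So we may answer "no" unless $|W_{i+1}|\le|W_i|/2$ at every step. Hence the sets $Z_0,Z_1,\dots$ partition $V$, there are at most $2+\log_2k$ of them, and $Z_i\subseteq M(u_i)$.

Say that round $i$ *rejects* $(x,y)\in X\times V$ if $x,y\in N[u_i]$, or if $N[x]\cap N[y]\cap Z_i\ne\emptyset$. A pair is far exactly when no round rejects it. The second condition needs testing only when $x$ or $y$ lies in the cograph $M(u_i)$.

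For round 0, apply (C2) in $M(u_0)$ to $N[x]\cap Z_0$ for each $x\in X$. This takes time $O(nk)$.

For a round $i\ge1$, group the vertices $y\in M(u_i)$ by $N[y]\cap Z_i$. Let $R_i$ consist of $Z_i$ and one representative of each group. By (C3), $|R_i|=O(|Z_i|)$. The groups and a cotree of $G[R_i]$ are found in time $O(n|Z_i|)$.

For any vertex $z$, the circuit (C2) of $G[R_i]$ on input $N[z]\cap Z_i$ tells us which groups satisfy $N[z]\cap N[y]\cap Z_i\neq\emptyset$. Evaluate it on $\lambda=\lceil\log_2n\rceil$ vertices $z$ at once, using one bit of a word for each. Do this in two ways.

* For $z\in X$, copy the output words to all vertices of $M(u_i)$. This costs $O(k|Z_i|+n\lceil k/\lambda\rceil)$.
* For $z\in V$, copy the output words to all vertices of $X\cap M(u_i)$. This costs $O(n|Z_i|+k\lceil n/\lambda\rceil)$.

Accumulate the results by OR in two bit tables, one for each way. Pairs inside $N[u_i]$ are marked by bit masks within the same bounds.

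We have $\sum_{i\ge1}|Z_i|=k$, and there are $O(\min(k,\lambda))$ rounds. The total time, including a final scan of both tables, is $O(nk)=O(m)$.

### Far pairs that avoid $X$

Suppose no far pair meets $X$. Then $\tau(z)=N(z)\cap N(u_0)$ is nonempty for every $z\in M(u_0)$. Let $x,y\in M(u_0)$ be a far pair. By (C1), they lie in different components $K_x,K_y$ of $G[M(u_0)]$.

Every $z\in K_x$ has $\tau(z)\supseteq\tau(x)$. Otherwise some $b\in\tau(x)$ is adjacent to $p$ but not to $p'$ for an edge $pp'$ of $K_x$. Then $u_0bpp'$ is an induced $P_4$ anticomplete to $y$. Likewise, every $z\in K_y$ has $\tau(z)\supseteq\tau(y)$.

Every other $z\in M(u_0)$ has $\tau(z)\supseteq\tau(x)$ or $\tau(z)\supseteq\tau(y)$. Otherwise take $b\in\tau(x)\setminus\tau(z)$ and $b'\in\tau(y)\setminus\tau(z)$. Then $xbb'y$ or $xbu_0b'$ is an induced $P_4$ anticomplete to $z$.

Choose $z\in M(u_0)$ minimizing $|\tau(z)|$. By symmetry we may assume $\tau(z)=\tau(x)$. This set is disjoint from the nonempty set $\tau(y)$, so $z\notin K_y$, and $z,y$ is a far pair. One BFS from $z$ finds such a pair. This proves Theorem 1(1). ∎

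## 4. $(P_4+sP_1)$-free graphs

Let $G$ be $(P_4+sP_1)$-free with $s\ge1$. Its diameter $D$ is at most $2s+2$. We compute a collection of exact distances that includes $D$ whenever $D\ge3$. This suffices, since cliques are easily recognized.

Put $k=m/n+1$ and $\mathsf T=mk^{\omega-2+\varepsilon}$. Note that $nk=O(m)$ and $k=O(\sqrt m)$. By splitting into square blocks, an $a\times c$ matrix and a $c\times b$ matrix with 0/1 entries can be multiplied in time
$$O\big((ab+bc+ca)\min(a,b,c)^{\omega-2+\varepsilon}\big).\tag{1}$$

At least $n/2$ vertices have degree at most $4m/n$. Greedily choose an independent set $I$ of $s$ such vertices. If this fails, then $n=O(k)$, and a constant number of $n\times n$ products give all distances in time $O(\mathsf T)$.

Otherwise put $X=N(I)$ and $C=V\setminus X$. Then $|X|=O(k)$, the graph $G[C]$ is a cograph, and the vertices of $I$ are isolated in it. In this section, a *component* is a component of $G[C]$.

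**Lemma 4.** All distances from any $O(k)$ vertices can be computed in time $O(\mathsf T)$.

*Proof.* Run the searches simultaneously for $2s+2$ steps. In each step, handle edges with an end in $X$ by two Boolean products, each with two dimensions $O(k)$ and one dimension $n$. Handle edges inside $C$ by (C2), in time $O(n)$ per source. ∎

Apply Lemma 4 to $X$. We may now assume that $D\ge3$ and that a pair $x,y$ at distance $D$ lies in $C$. By (C1), they lie in distinct components $K\ni x$ and $K'\ni y$. For any two vertices in distinct components,
$$d(x,y)=\min_{b\in X}\big(d(x,b)+d(b,y)\big).\tag{2}$$

Call $b\in X$ *mixed on* a component if it has both a neighbour and a non-neighbour there. Call it *mixed* if it is mixed on some component.

**Lemma 5.** If $b$ is mixed on a component $J$, then its non-neighbours in $C\setminus J$ have independence number less than $s$. In particular, $b$ has non-neighbours in at most $s$ components.

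*Proof.* Take an edge $pp'$ of $J$ with $b$ adjacent only to $p$, and a neighbour $z\in I$ of $b$. Then $zbpp'$ is an induced $P_4$ anticomplete to those non-neighbours. ∎

For each component $J$, let $U_J$ be the set of vertices mixed on $J$. Choose a *representative* $x_J\in J$ maximizing $d(x_J,U_J)$, where the distance to the empty set is infinite. If $U_J\ne\emptyset$ and $z\in J$, let $b(z)$ be a vertex of $U_J$ nearest to $z$. All of this takes time $O(nk)$.

**Lemma 6.** Either $d(x_K,y)=D$, or $b(x)$ exists and is not adjacent to $y$.

*Proof.* If $d(x,U_K)\le D-2$, the second statement holds. Otherwise $d(x_K,U_K)\ge D-1$. Let $b$ be the first vertex of $X$ on a geodesic from $x_K$ to $y$. If $b\in U_K$, the geodesic has length at least $D$. If not, $b$ is adjacent to $x$, and $d(x_K,y)\ge1+d(b,y)\ge D$. ∎

### Case A: some vertex is mixed

Let $Z$ consist of the representatives of those components that contain a non-neighbour of some mixed vertex. Then $|Z|\le s|X|$. Apply Lemma 4 to $Z$, and suppose that this does not find distance $D$.

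A mixed vertex is non-adjacent to $x$ or to $y$, say to $x$. Then $x_K\in Z$, so by Lemma 6, $b(x)$ exists and is not adjacent to $y$. Hence $x_{K'}\in Z$, and by the same lemma $b(y)$ exists and is not adjacent to $x$. The situation is now symmetric in $x$ and $y$.

We claim that for some mixed vertex, its non-neighbours in $C$ have independence number less than $2s$. If $b(y)$ is mixed on $K$, apply Lemma 5 to $b(y)$ with both $K$ and $K'$. Otherwise $b(y)$ is anticomplete to $K$, so $\alpha(K)<s$ by Lemma 5, and $b(x)$ has the claimed property.

By Turán's theorem, such a set of non-neighbours has $O(\sqrt m)$ vertices. Choose the mixed vertex whose set $F$ of non-neighbours in $C$ is smallest. Then $|F|=O(\sqrt m)$. (If this bound fails, the present situation does not arise, and the algorithm skips the next step.) One of $x,y$ lies in $F$, say $x$.

Partition $C$ into *blocks*. One block consists of its vertices of degree more than $\sqrt m$. The other blocks are the connected components of the rest of $G[C]$. By (C1), every block has at most $2\sqrt m$ vertices.

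For a block $Y$, let $A_Y$ be the set of $z\in F$ such that $b(z)$ exists and has a non-neighbour in $Y$ outside the component of $z$. The pair $(x,y)$ lies in one of the rectangles $A_Y\times Y$. By Lemma 5, each $z$ lies in at most $s$ of the sets $A_Y$. Therefore
$$\sum_Y|A_Y||Y|=O(m),\qquad \sum_Y(|A_Y|+|Y|)\,|X|=O(m).$$
The rectangles are found in time $O(nk)$, because there are at most $s|X|$ pairs $(b,J)$ with $b$ mixed on $J$.

Distances are bounded, so (2) can be evaluated on a rectangle by a constant number of Boolean products with inner dimension $|X|$. We ignore pairs in the same component. By (1), all rectangles together take time $O(\mathsf T)$.

### Case B: no vertex is mixed

Now the distances from a vertex of $C$ to $X$ depend only on its neighbourhood in $X$. By (2), we may assume that $x$ and $y$ lie in the independent set $R$ of representatives. For $b\in X$, let $F_b=R\setminus N(b)$. Each $F_b$ contains $x$ or $y$.

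Call $b,b'$ *almost disjoint* if $|F_b\cap F_{b'}|<s$. We claim:

> If $b,b'$ are not almost disjoint, then $F_b$ and $F_{b'}$ are nested or have union $R$.

Indeed, otherwise $R$ has a vertex $p$ adjacent only to $b$, a vertex $p'$ adjacent only to $b'$, and a vertex $z$ adjacent to both. Then $pbb'p'$ or $pbzb'$ is an induced $P_4$ anticomplete to $F_b\cap F_{b'}$, a contradiction.

If some $|F_b|<2s$, run BFS from each vertex of $F_b$. If three vertices of $X$ are pairwise almost disjoint, then $x$ or $y$ lies in two of their three sets. This leaves fewer than $3s$ candidates for BFS. Both situations are detected in time $O(\mathsf T)$, by one matrix product and one triangle search.

Suppose neither occurs, and fix $b$. Let $b',b''$ both be almost disjoint from $b$. They are not almost disjoint from each other. Also $F_{b'}\cup F_{b''}\neq R$, because $|F_b|\ge2s$. So $F_{b'}$ and $F_{b''}$ are nested. Hence the union of the sets $F_b\cap F_{b'}$, over all $b'$ almost disjoint from $b$, has fewer than $s$ elements.

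Delete these elements for every $b$, which removes fewer than $s|X|$ vertices of $R$. On what remains, any two sets $F_b$ are nested, are disjoint, or cover everything. Complementing the sets that contain one fixed element makes the family laminar. So the family divides the remaining vertices into at most $|X|+1$ classes.

Thus $R$ has only $O(k)$ distinct neighbourhoods in $X$. Apply Lemma 4 to one vertex for each. The vertex $x'$ chosen for the neighbourhood of $x$ is not $y$, since $d(x,x')\le2$. By (2), $d(x',y)=D$. This proves Theorem 1(2). ∎

## 5. The largest possible diameter

Let $H$ be a linear forest and $D=d_{\max}$. The problem is trivial for $D\le2$, so let $D\ge3$. An $H$-free graph $G$ satisfies:

> **(★)** Every induced path has at most $D$ edges.

We look for a pair at distance $D$. Every procedure below is stopped when it exceeds its time bound, and its output is checked by BFS. So we may assume that some unknown pair $u,v$ has distance $D$, and we may try several guesses.

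Let $I_j=\{x: d(u,x)=j,\ d(x,v)=D-j\}$. By (★), every induced $u$–$v$ path is a geodesic. Hence **every $u$–$v$ walk meets every $I_j$**, for $0\le j\le D$. Put
$$r=\lfloor D/2\rfloor,\qquad S^-=I_{r-1},\quad S=I_r,\quad S^+=I_{r+1},\qquad B(z)=B_{r-1}(z).$$
Let $K_u$ and $K_v$ be the distinct components of $G-S$ containing $u$ and $v$. A geodesic from $s\in S$ to $u$ lies in $K_u\cup\{s\}$, and similarly for $v$.

### 5.1 It suffices to separate $u$ from $v$

**Lemma 7.** Given anticomplete connected sets $A\ni u$ and $Y\ni v$, we can find a pair at distance $D$ in time $O(m)$.

*Proof.* Replace $A$ by the component of $G-N[Y]$ containing it. Then replace $Y$ by the component of $G-N[A]$ containing it. Now $N(A)=N(Y)$; call this set $Z$.

Let $x\in Z$, $a\in A$ and $y\in Y$. A shortest $a$–$x$ path through $A$, followed by a shortest $x$–$y$ path through $Y$, is induced. So $d(a,x)+d(x,y)\le D$. On the other hand, $d(u,x)+d(x,v)\ge D$. Writing $\delta(x)=d(u,x)$, we get
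$$\max_{a\in A}d(a,x)=\delta(x),\qquad \max_{y\in Y}d(y,x)=d(v,x)=D-\delta(x).\tag{3}$$

We determine the unknown numbers $\delta(x)$ one at a time. Let $Z'$ be the set already processed. For each vertex $z$, maintain two labels:
$$\max\Big(0,\ \max_{x\in Z'}\big(\delta(x)-d(x,z)\big)\Big),\qquad \max\Big(0,\ \max_{x\in Z'}\big(D-\delta(x)-d(x,z)\big)\Big).$$
A vertex of $A$ is *live* if its first label is 0, and a vertex of $Y$ is *live* if its second label is 0. We keep count of the live vertices on each side. The vertices $u$ and $v$ always stay live.

Each label differs by at most 1 across an edge. So inserting $x$ with a given value takes two searches from $x$ that continue only through vertices whose label increases. The cost is $O(1)$ plus the total degree of those vertices. Labels lie in $\{0,\dots,D\}$ and never decrease, so all correct insertions together cost $O(m)$.

To find $\delta(x)$, try every value $j\in\{1,\dots,D-1\}$. By (3), a value $j>\delta(x)$ leaves no live vertex in $A$, and a value $j<\delta(x)$ leaves none in $Y$. Only the correct value leaves live vertices on both sides.

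Run the trials with time budgets $1,2,4,\dots$, undoing each unsuccessful trial, until one finishes with live vertices on both sides. This costs $O(D)$ times as much as the correct insertion, so the total time is $O(m)$.

At the end, take any live $a\in A$ and $y\in Y$. Every $a$–$y$ path meets some $x\in Z$, so it has length at least $\delta(x)+(D-\delta(x))=D$. ∎

**Corollary 8.** Given vertices $w,w'$, put $f(x)=d(x,w)-d(x,w')$. If $f(v)-f(u)\ge3$, we can find a pair at distance $D$ in time $O(m)$. This condition holds whenever $d(u,w)+d(v,w')\le D-2$.

*Proof.* Guess $f(u)$ and $f(v)$. Put $A=\{x:f(x)\le f(u)\}$ and $Y=\{x:f(x)\ge f(v)\}$. These sets are anticomplete, because $f$ changes by at most 2 across an edge. They are connected, because a step towards $w$ does not increase $f$ and a step towards $w'$ does not decrease it. Apply Lemma 7.

For the last statement, the triangle inequality gives $f(u)\le-2$ and $f(v)\ge2$. ∎

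### 5.2 One vertex of $S^+$ suffices

**Lemma 9.** Suppose that $D$ is even, or that $G$ is $(P_a+P_b)$-free with $a+b=D+1$ and $a\le r$. Given $q\in S^+$, we can find a pair at distance $D$ in time $O(m)$.

*Proof.* Order $L_2(q)$ by non-increasing number of neighbours in $N(q)$. For $z\in L_{r+1}(q)$, let $\mathrm{first}(z)$ be the earliest vertex of $L_2(q)\cap B(z)$. These values are found in linear time by passing minima down the BFS layers.

Choose $z\in L_{r+1}(q)$ with $\mathrm{first}(z)$ as late as possible, and put $x=\mathrm{first}(z)$. Let $Y$ be the component of $G-B_r(z)$ containing $q$. Let $A$ be the component of $G-N[Y]$ containing $z$. The algorithm tries Corollary 8 with $(x,q)$, Lemma 7 with $(A,Y)$, and a BFS from $z$. We show that one of the three succeeds.

Note that $u\in L_{r+1}(q)$. Put $p=\mathrm{first}(u)\in S^-$ and $S_0=N(p)\cap N(q)$, a nonempty subset of $S$. By the choice of $z$:

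> **(†)** No vertex of $L_2(q)\cap B(z)$ is earlier than $p$.

Fix geodesics $p=p_1,\dots,p_r=u$ and $T=t_1,\dots,t_{D-r}$ with $t_1=q$ and $t_{D-r}=v$. Joining them through any $s\in S_0$ gives a $u$–$v$ geodesic.

*Case 1: $d(z,T)\le r$.* We show that $x=p$. Then $d(u,x)+d(v,q)=D-2$, and Corollary 8 applies. Suppose $x\ne p$. By (†), $p\notin B(z)$.

Let $i\ge2$ be least with $d(z,t_i)\le r$. Then $d(z,t_i)=r$; take a geodesic $t_i,g_1,\dots,g_r=z$. By the choice of $i$, the path $t_1\dots t_ig_1\dots g_r$ is induced.

No $g_l$ is equal or adjacent to any $p_h$. Otherwise $D-r+h=d(v,p_h)\le(D-r-i)+l+1$, so $l\ge h+1$. This would give $d(p,z)\le(h-1)+1+(r-l)\le r-1$.

For each $s\in S_0$, the path
$$p_r\dots p_1\,s\,t_1\dots t_i\,g_1\dots g_r$$
has at least $2r+2>D$ edges, so it has a chord. The chord must join $s$ to some $g_l$. Since $d(q,g_l)\ge l+1$, we have $l=1$. Then $i=d(s,t_i)\le2$.

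Thus $g_1\in L_2(q)\cap B(z)$ is adjacent to all of $S_0$, and also to $t_2\in N(q)\setminus S_0$. So $g_1$ is earlier than $p$, contradicting (†).

*Case 2: $d(z,T)>r$ and $B(z)$ meets $S$.* Here $v\in Y$, and the set $K_u\cup B(z)$ is connected.

Suppose $Y$ meets $S$. Take a shortest path in $Y$ from $v$ to $S$, ending at $s$. Apart from $s$ it lies in $K_v\cap Y$, which is anticomplete to $K_u\cup B(z)$. Extend it by a shortest $s$–$z$ path through $K_u\cup B(z)$. The result is induced and has at least $(D-r)+(r+1)$ edges, contradicting (★).

So $Y\subseteq K_v$. Then $K_u\cup B(z)$ is anticomplete to $Y$, and hence lies in $A$. In particular $u\in A$, and Lemma 7 applies.

*Case 3: $d(z,T)>r$ and $d(z,S)\ge r$.* If $z\notin K_v$, then $d(z,v)\ge r+(D-r)=D$. If $z\in K_v$ and $D$ is even, then $d(z,u)\ge2r=D$. In both situations the BFS from $z$ succeeds.

It remains to exclude $z\in K_v$ with $D=2r+1$. Here $B(z)\subseteq K_v$. If $a=r$, an induced $q$–$z$ path in $K_v$ has at least $r+2=b$ vertices and is anticomplete to $p_1\dots p_r$.

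If $a<r$, consider the last $a$ vertices of a geodesic from $q$ to $z$. They lie in $B(z)$ and have distance at least 3 from $q$. So they are anticomplete to the whole geodesic $p_r\dots p_1\,s\,T$, for $s\in S_0$. Either way $G$ contains $P_a+P_b$, a contradiction. ∎

**Lemma 10.** Let $D=2r$. Given $w\in B(u)\cup B(v)$, we can find a pair at distance $D$ in time $O(m)$.

*Proof.* By symmetry let $w\in B(v)\subseteq K_v$. Let $R$ be a geodesic from $w$ to a farthest vertex $z$. We show that $R$ meets $S^+$. Then we can try Lemma 9 on each vertex of $R$.

First, some vertex of $R$ has a neighbour in $S$. This is clear if $R$ leaves $K_v$. Otherwise let $R'$ be a shortest path from $w$ to $S$, of length $j$ and ending at $s$. Then $d(w,z)\ge d(w,u)=j+r$.

Take an induced $s$–$z$ path within $R\cup R'$. It stays induced when extended by a geodesic from $s$ to $u$, so it has at most $r$ edges. Its second vertex therefore has distance at least $j+1$ from $w$. That vertex is not on $R'$, so it is on $R$, and it is adjacent to $s$.

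Now walk from $u$ along a geodesic to a vertex of $S$ adjacent to $R$, then along $R$ to $w$, and then along a geodesic to $v$. This walk meets $S^+$. Its first part does not, and its last part can do so only at $w$. So $R$ meets $S^+$. ∎

### 5.3 Even paths

If $H=P_{2k}$, then $D$ is even. We use the hitting-set method of [2]. From every vertex $z$, scan the adjacency lists of $B(z)$ in BFS order, stopping after $\lceil\sqrt m\rceil$ entries.

Suppose the scan finishes for some $z$. Then $|B_r(z)|=O(\sqrt m)$. If $B(z)$ misses $S$, then $z$ has distance $D$ from $u$ or $v$. Otherwise $B_r(z)$ meets $S^+$. So it suffices to run BFS from $z$ and try Lemma 9 on each vertex of $B_r(z)$.

Otherwise every scan has collected $\lceil\sqrt m\rceil$ of the $2m$ list entries. The greedy algorithm finds $O(\sqrt m\log n)$ entries hitting all these collections, in time $O(m^{3/2})$. One of them belongs to the list of a vertex in $B(v)$. Try Lemma 10 on the owner of each chosen entry. This proves Theorem 2(2). ∎

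### 5.4 Disconnected linear forests

Let $H$ be disconnected and not of the form $2P_k$, and let $P_a$ be its smallest component. Then $H\subseteq_i P_a+P_b$ with $b=D+1-a>a$. So $G$ is $(P_a+P_b)$-free.

**The case $b\ge a+2$.** Put $\rho=D-r-1$, so that $a\le\rho\le r$. We first find, in linear time, a set $T$ of $O(1)$ vertices such that every vertex is within distance $\rho$ of $T$.

Suppose $a<\rho$. Start with one vertex. While some $z$ has distance $\rho+1$ from $T$, add to $T$ a shortest path from $z$ to $T$.

To bound the number of steps, fix a $u$–$v$ geodesic $\Gamma$. It contains $P_b$, so the first $a$ vertices of each new path touch some $\gamma\in\Gamma$. Since $d(z,\gamma)\le a\le\rho-1$, the vertex $\gamma$ was outside $N[T]$ before this step. It is inside $N[T]$ afterwards. So there are at most $D+1$ steps.

Suppose $a=\rho$, so that $b=r+2$. Any induced $P_{r+2}$ can serve as $T$, since a vertex at distance more than $a$ from it would give an induced $P_a+P_b$.

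* If $D$ is odd, every vertex has eccentricity at least $r+1$, so BFS finds such a path.
* If $D=4$, cograph recognition finds an induced $P_4$.
* If $D\ge6$ is even, take a geodesic $T_0$ with $r$ edges. Either $T_0$ can serve as $T$, or some vertex $g_1$ has distance $r$ from it. In the latter case let $g_1,\dots,g_r$ begin a shortest path to $T_0$. The vertex $g_r$ has between one and three neighbours on $T_0$, so it is adjacent to $t$ but not $t'$ for some edge $tt'$ of $T_0$. Then $g_1\dots g_rtt'$ is an induced $P_{r+2}$.

Now guess $w,w'\in T$ with $d(u,w)\le\rho$ and $d(v,w')\le\rho$. If $D$ is even, then $2\rho=D-2$ and Corollary 8 applies.

If $D$ is odd, then $\rho=r$, and the function of Corollary 8 has $f(u)\le-1$ and $f(v)\ge1$. The corollary applies unless $f(u)=-1$. In that event $d(u,w')=r+1$, so $w'\in S^+$ and Lemma 9 applies.

**The case $b=a+1$.** Here $D=2r$ and $G$ is $(P_r+P_{r+1})$-free, with $r\ge2$. We record two facts, which also hold on the side of $v$.

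* $K_u$ is $P_{r+1}$-free, because $K_v$ contains $P_r$. So $K_u\subseteq B(z)$ for every $z\in K_u$, and $K_u=B(u)$.
* Every $s\in S$ is adjacent to every $p\in S^-$. Otherwise geodesics from $p$ to $u$ and from $s$ to $v$ form $P_r+P_{r+1}$.

Let $T$ be any geodesic with $r$ edges. If $T$ meets $K_u\cup K_v$, Lemma 10 applies. Assume it does not, so that $u$ and $v$ have distance at least $r$ from $T$.

The components of $G-N[T]$ are $P_r$-free, and so have diameter at most $r-2$. Hence, if $d(z,T)\ge r$, the component $J$ containing $z$ equals $B_{r-2}(z)$, and
$$L_{r-1}(z)=N(J)\subseteq N(T).$$
List these sets $N(J)$, once for each such component. This takes time $O(m)$.

Every vertex of $L_{r-1}(u)$ lies in $K_u$ and has a neighbour in $T$, which must lie in $S$. So $L_{r-1}(u)=S^-$ is on the list. So is $S^+$.

A listed set $L_{r-1}(z)$ that meets $S^-$ contains it. Indeed, either $z\in K_u$ or $d(z,S)\le r-2$, and the two facts give $S^-\subseteq B(z)$. Moreover, $S^-\subseteq N(T)$ avoids $B_{r-2}(z)$. The same argument applies to $S^+$.

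Scan the list by non-decreasing size, keeping each set that is disjoint from all sets kept so far. By the previous paragraph, $S^-$ and $S^+$ are kept. They are anticomplete.

Contract the kept sets and find two non-adjacent ones, $L_{r-1}(z)$ and $L_{r-1}(z')$, in linear time. Then $B(z)$ and $B(z')$ are anticomplete, so $d(z,z')\ge2r$. This completes the proof of Theorem 2. ∎

### 5.5 Diameter 4 in $(2P_2+P_1)$-free graphs

Together with the test for $d_{\max}=5$, the following answers Open Question 1 of [14]. Theorem 1 addresses their Open Question 2.

**Proposition 11.** One can decide in time $O(m)$ whether a $(2P_2+P_1)$-free graph has diameter at least 4.

*Proof.* Suppose $d(u,v)=4$, and let $R=V\setminus(N[u]\cup N[v])$. An edge at $u$ and an edge at $v$ form an induced $2P_2$, which must dominate the graph. Hence $R=R_u\cup R_v$, where $R_u$ is the set of vertices of $R$ adjacent to all of $N(u)$, and $R_v$ is defined likewise.

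Call a vertex *good* if its eccentricity is at least 4. A vertex of $R_u$ with degree at most $\deg(u)$ has neighbourhood $N(u)$, so it is good. The same holds for $v$.

Let $F(x)$ be the set of vertices at distance at least 3 from $x$. A vertex $w$ of minimum degree is good or, by symmetry, lies in $N(u)$. In the latter case $v\in F(w)\subseteq N[v]\cup R_v$. So a vertex $y\in F(w)$ of minimum degree is good or lies in $N(v)$.

In the latter case, a $w$–$y$ geodesic contains some $t\in R$. If $t\in R_v$, then $v\in F(w)\setminus N(t)\subseteq\{v\}\cup R_v$, so a vertex of minimum degree in this set is good. If $t\in R_u$, use $F(y)\setminus N(t)$. Trying every $t$ on the geodesic takes $O(1)$ searches. ∎

## 6. Finitely many forbidden graphs

The *distance VC-dimension* of a graph is the VC-dimension of its family of balls. We bound a quantity that is at least as large: the VC-dimension of the sets
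$$\{(c,\ell)\in V\times\mathbb Z:\ d(a,c)\le k+\ell\},\qquad a\in V,\ k\in\mathbb Z.\tag{4}$$
This is the *generalized* distance VC-dimension. We use three known theorems.

* **Chan et al. [5].** If the generalized distance VC-dimension is at most $d$, the diameter can be computed in Las Vegas time $\tilde O(mn^{1-1/(2d)})$.
* **Lozin and Razgon [11].** A class that excludes, as induced subgraphs, a complete graph, a complete bipartite graph, a tripod and the line graph of a tripod has bounded treewidth.
* **Nešetřil and Rödl [12].** Consider bipartite graphs with linearly ordered sides, and induced copies that respect the sides and orders. For all $F$ and $\Gamma_0$ there is $\Gamma$ such that, under every 2-colouring of the copies of $F$ in $\Gamma$, some copy of $\Gamma_0$ has all its copies of $F$ in one colour.

Let $\mathcal F$ include a complete graph, a tripod and the line graph of a tripod. Choose $t$ so that $\mathcal F$-free graphs contain neither $K_t$ nor $t$ pairwise anticomplete induced *spiders*. A spider is a claw with each edge replaced by a path of length $t$. By [11]:

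> **(TW)** $\mathcal F$-free graphs of bounded degree have bounded treewidth.

Call a family of disjoint paths *aligned* if their vertices have integer heights with two properties. Along each path the height drops by 1 at every step. Adjacent vertices on different paths have equal heights.

**Lemma 12.** There is $M$ such that no $\mathcal F$-free graph has an aligned family of $M$ pairwise touching induced paths.

*Proof.* We use Ramsey's theorem in the following form. Given a bounded number of heights, every large enough aligned family has a large subfamily with no edges between paths at those heights. To see this, colour each pair of paths by the set of given heights at which they are adjacent. A nonempty colour on all pairs among $t$ paths would give $K_t$.

Take a very large aligned family of pairwise touching paths. Passing to a subfamily, assume that the heights of their lower ends are all equal or all distinct. Call $h$ *exceptional* if more than $t$ paths have their lower end at a height in $(h-t,h]$. There are at most $t$ exceptional heights.

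Let $\Delta$ be large in terms of $t$. Call a vertex *heavy* if it has neighbours on at least $\Delta$ other paths. Suppose $x$ is heavy and has a non-exceptional height $h$. At least $\Delta-t$ of those other paths have vertices at all heights in $(h-t,h]$. By Ramsey's theorem, three of these segments are pairwise anticomplete. With $x$ they induce a spider whose heights lie in $(h-t,h]$.

Two such spiders are anticomplete if their values of $h$ differ by more than $t$. So fewer than $t(t+1)$ non-exceptional heights contain a heavy vertex.

Apply Ramsey's theorem to these heights and the exceptional ones. We obtain a large subfamily whose union induces a graph of maximum degree at most $\Delta+1$. Its paths still pairwise touch, so this graph has a large clique minor. That contradicts (TW). ∎

*Proof of Theorem 3.* Hardness was proved in Section 2. By [5], it remains to bound the VC-dimension of (4). Suppose it is unbounded.

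Then for every bipartite graph $\Gamma$ there is an $\mathcal F$-free graph with vertices $a_i,c_j$, and there are integers $k_i,\ell_j$, such that
$$d(a_i,c_j)\le k_i+\ell_j\iff ij\in E(\Gamma).$$
Here $i$ and $j$ range over the two sides of $\Gamma$. For each edge $e=ij$, fix a geodesic $Q_e$ from $a_i$ to $c_j$. Give $x\in Q_e$ the height $h_e(x)=d(x,c_j)-\ell_j$. Then $d(a_i,x)\le k_i-h_e(x)$.

Let $e=ij$ and $f=i'j'$ form an induced matching, and let $x\in Q_e$ and $y\in Q_f$. We exchange the ends of the paths, as in [3, 6]:
$$k_i+\ell_{j'}<d(a_i,c_{j'})\le k_i-h_e(x)+d(x,y)+h_f(y)+\ell_{j'}.$$
With the symmetric inequality, this gives $|h_e(x)-h_f(y)|<d(x,y)$. So the paths of any induced matching of $\Gamma$ are disjoint and aligned.

An induced matching with two edges has one of two order types, parallel or crossing. Let $\Gamma_0$ be the disjoint union of three ordered graphs:

* a matching of $M$ pairwise parallel edges;
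* a matching of $M$ pairwise crossing edges;
* a bipartite graph $\Omega$ of maximum degree 3 and large treewidth, such as a wall.

Obtain $\Gamma$ by applying [12] once for each order type. Colour each induced matching $\{e,f\}$ of $\Gamma$ according to whether $Q_e$ and $Q_f$ touch. In some copy of $\Gamma_0$, the colour depends only on the order type. By Lemma 12, the paths are anticomplete for both types.

Let $G'$ be induced by the paths $Q_e$ for the edges $e$ of this copy of $\Omega$. Since $\Omega$ has maximum degree 3, each of these paths touches at most 13 of them, counting itself. A vertex has at most three neighbours on a geodesic. So $G'$ has maximum degree at most 39. By (TW), it has a tree decomposition with bags of size at most some $c=c(\mathcal F)$.

In each bag, replace every vertex $x$ by the ends of all edges $e$ of $\Omega$ with $x\in Q_e$. The paths of the edges at any one vertex of $\Omega$ share an end, so their union is connected. The result is therefore a tree decomposition of $\Omega$, with bags of size at most $26c$. This is impossible when the treewidth of $\Omega$ is large enough. ∎

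## 7. What remains open

We do not know whether Theorem 2(2) can be improved to linear time. We also do not know how to extend Theorem 3 to classes of unbounded clique number.
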